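\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dga}{\dot\gamma}
\newcommand{\dc}{\dot c}
\newcommand{\pd}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Busemann convexity is not an affine invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the smooth Finsler manifolds with boundary that are nonpositively
curved in the sense of Busemann. Two conditions arise at points where the
boundary is not convex: a curvature inequality, and the existence of a projection
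of norm one onto the tangent hyperplane. The second condition is not determined
by the geodesics. This leads to a negative answer to a question of Ivanov and
Lytchak. In every dimension $n\ge3$ there is a compact CAT(0) space with an
infinite-dimensional family of other metrics that have the same parametrized
geodesics and are not Busemann convex, even locally.
\end{abstract}

\maketitle

\section{Introduction}

Whether a Riemannian manifold is nonpositively curved can be decided from its
parametrized geodesics alone, since they determine the Jacobi operators.
The CAT(0) condition does not share this feature among metric spaces:
all strictly convex norms on $\R^n$ have the same geodesics, but only the
Euclidean ones are CAT(0). The weaker condition introduced by Busemann \cite{Bus}
holds for all of these norms.

\begin{defn}
A geodesic metric space $(X,d)$ is \emph{Busemann convex} if
$d(\gamma_1(t),\gamma_2(t))$ is a convex function of $t$ whenever $\gamma_1$ and
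$\gamma_2$ are shortest paths of constant speed. A space is \emph{Busemann NPC} if
each of its points has a neighborhood that is Busemann convex in the restricted metric.

Two geodesic metrics on the same set are \emph{affinely equivalent} if they have the same
shortest paths of constant speed.
\end{defn}

Ivanov and Lytchak \cite{IL} proved that a Finsler manifold without boundary is
Busemann NPC exactly when it is a Berwald manifold of nonpositive flag
curvature. (The sufficiency is due to Krist\'aly, Varga and Kozma \cite{KVK}.)
Hence Busemann's condition is an affine invariant of such manifolds.
They asked whether this is a general fact \cite[Question~2]{IL}:
\emph{must a geodesic metric that is affinely equivalent to a Busemann convex one
be Busemann convex?}
Using the classification of affine images of Riemannian manifolds \cite{Lyt},
they showed that it must if the given space is a smooth Finsler manifold without boundary.

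We show that the answer is no, even for a compact CAT(0) domain in $\R^3$ with smooth boundary.
A \emph{Minkowski norm} is a norm $F$ such that $F^2$ is smooth and has
positive definite Hessian away from the origin.

\begin{theorem}\label{thm:example}
Let $n\ge3$ and
$$
 X=\{(x,y)\in\R\times\R^{n-1}:\ |y|^2+x^4-x^2\le 1\}.
$$
The Euclidean length metric $d_0$ of $X$ is CAT(0).
Let $F$ be a Minkowski norm on $\R^n$ that agrees with the Euclidean norm on
the cone $\{|y|<|x|\}$, and let $d_F$ be the length metric it induces on $X$.
Then $d_F$ is affinely equivalent to $d_0$, but $(X,d_F)$ is not Busemann NPC
unless $F$ is the Euclidean norm.
\end{theorem}

Every small smooth even perturbation of the Euclidean norm supported outside the cone is allowed here.
In particular $d_F$ can be taken bi-Lipschitz equivalent to $d_0$ with constant arbitrarily close to~$1$.
Taking the $\ell^2$-product with a CAT(0) space, one gets examples that are invariant under a
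geometric action of any prescribed CAT(0) group.

Theorem \ref{thm:example} comes from a complete description of Busemann NPC
Finsler manifolds with boundary. All Finsler metrics in this paper are reversible,
strongly convex and smooth up to the boundary.
A Finsler metric is \emph{Berwald} if it is preserved by the parallel transport of a
torsion-free connection~$\nabla$. Write such a manifold near a boundary point as
$M=\{\rho\le0\}$ with $d\rho\ne0$, and let $h=\nabla^2\rho$.
We call a vector $v$ tangent to $\pd M$ \emph{concave} if $h(v,v)<0$.
This does not depend on $\rho$, and it means that the $\nabla$-geodesic with velocity $v$
moves into the interior of $M$ to second order.
A subspace of a normed space is \emph{$1$-complemented} if it is the image of a
linear projection of norm one.

\begin{theorem}\label{thm:main}
A Finsler manifold with boundary $(M,F)$ is Busemann NPC if and only if the
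following three conditions hold.
\begin{enumerate}
\item[(a)] $F$ is a Berwald metric of nonpositive flag curvature.
\item[(b)] If $T_p\pd M$ contains a concave vector, then it is $1$-complemented in $(T_pM,F)$.
\item[(c)] The flag curvature of $(\pd M,F)$ is nonpositive on all flags with a concave pole.
\end{enumerate}
\end{theorem}

For $\pd M=\emptyset$ this is the theorem of \cite{IL}, which we use to show that (a) is necessary.
For Riemannian metrics (b) is automatic, and (a) and (c) are the conditions
by which Alexander, Berg and Bishop \cite{ABB93} characterized locally CAT(0) manifolds with boundary.
Condition (b) has no counterpart in either result, and it is responsible for
Theorem~\ref{thm:example}. Geodesics run along the boundary only in concave directions,
so they see the norm only near those directions. Condition (b) restricts the norm along the
whole tangent hyperplane.

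\medskip

We mention two consequences. Every line in a normed plane is $1$-complemented, by the Hahn--Banach theorem,
and a curve has no flags. So the boundary imposes no conditions on a surface, and
the dimension in Theorem \ref{thm:example} is the least possible for Finsler manifolds:

\begin{cor}
A Finsler surface with boundary is Busemann NPC if and only if it is Berwald and has
nonpositive flag curvature.
\end{cor}

In higher dimensions (b) is a strong restriction, and it has topological consequences.

\begin{cor}\label{cor:domain}
Let $X$ be a closed connected domain with smooth boundary in $\R^n$, equipped with
the length metric of a Minkowski norm $F$.
\begin{enumerate}
\item[(i)] $X$ is Busemann NPC if and only if, at every boundary point, either $h$ is
positive semidefinite on the tangent hyperplane, or it has exactly one negative
eigenvalue there and the hyperplane is $1$-complemented.
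\item[(ii)] If $X$ is Busemann NPC, then its Euclidean length metric is locally CAT(0).
\item[(iii)] If $X$ is compact and Busemann NPC, $n\ge3$, and $F$ does not come from an inner product,
then $X$ is contractible.
\end{enumerate}
\end{cor}

Part (iii) fails for inner products, as a solid torus of revolution shows.
Part (ii) answers, for such domains, Question~1 of \cite{IL}, which asks for a CAT(0) space
naturally related to a given Busemann convex one.

\subsection*{The second variation}
Consider two geodesics $\gamma_1,\gamma_2$ and a shortest path $c$ joining $\gamma_1(t)$ to $\gamma_2(t)$.
All three may run along the boundary. The second derivative of the squared
distance is bounded below by the sum of an integral over $c$ and a term at each end of $c$.
The integral is controlled by (a) and (c). The end terms pair the direction of $c$ with the
accelerations of $\gamma_1$ and $\gamma_2$, and their sign is controlled by~(b).

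We handle the contact with the boundary by a Lagrange multiplier, as is customary in obstacle problems.
No information on the structure of the contact set is needed.
The regularity of shortest paths proved in Section~\ref{sec:geod} is classical in the
Riemannian case, see \cite{MS,ABB87}. The eigenvalue argument in Section~\ref{sec:nec} is taken from \cite[Section~5]{IL}.

\subsection*{Geodesically complete spaces}
Our examples depend on geodesics that cannot be extended.
We do not know whether Busemann convexity is an affine invariant of geodesically complete
spaces, and we do not settle Question~1 of \cite{IL} in general.
See \cite{BMS} for affine maps of geodesically complete CAT(0) spaces, and \cite{FG} for the structure of
geodesically complete Busemann spaces.

\section{Preliminaries}\label{sec:prel}

Let $(M,F)$ be a connected Finsler manifold with boundary and $d$ its length metric.
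A \emph{geodesic} is a path of constant speed that is locally shortest in $(M,d)$.
Put $L=\frac12F^2$. For $v\ne0$ let $g_v$ be the Hessian at $v$ of the restriction of $L$ to
the tangent space containing~$v$. The differential of this restriction at $v$ is $g_v(v,\cdot)$.
The \emph{energy} of a Lipschitz path $c:[0,1]\to M$ is $E(c)=\int_0^1L(\dc)$.
It is at least $\frac12d(c(0),c(1))^2$, with equality exactly for shortest paths of constant speed.

\subsection{Berwald metrics}
We refer to \cite{CS} for background. Let $F$ be Berwald, with connection $\nabla$ and curvature
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$.
For a vector field $Y$ along a path we write $Y'$ for its covariant derivative.

In a parallel frame along a path $c$, the function $L$ does not depend on the point. Hence, where $\dc\ne0$,
\be\label{eq:product}
 \frac d{dt}\,g_{\dc}(\dc,Y)=g_{\dc}(\dc',Y)+g_{\dc}(\dc,Y') .
\ee
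In coordinates $(x,v)$ the invariance of $L$ reads $L_{x^k}=\Gamma^i_{kj}v^jL_{v^i}$.
Since $\nabla$ is torsion-free, it follows that
\be\label{eq:EL-cov}
 \frac d{dt}L_v(c,\dc)-L_x(c,\dc)=g_{\dc}(\dc',\cdot) .
\ee

The Jacobi operator $w\mapsto R(w,v)v$ is symmetric with respect to $g_v$.
The flag curvature of the flag with pole $v$ spanned by $v$ and $w$ has the sign of $g_v(R(w,v)v,w)$.
Each curvature operator $A=R(w,v)$ is an infinitesimal isometry of the norm, so $g_u(u,Au)=0$ for all $u\ne 0$.
Differentiating at $u=v$ in the direction $w$ gives
\be\label{eq:skew}
 g_v(v,R(w,v)w)=-g_v(R(w,v)v,w).
\ee

We use the following result.

\begin{thm}[{\cite[Theorems 1 and 2]{IL}}]\label{thm:IL}
A Busemann NPC Finsler manifold without boundary is Berwald and has nonpositive flag curvature.
\end{thm}

\subsection{Normals}
Let $p\in\pd M$ and $T=T_p\pd M$. For $v\in T\setminus\{0\}$ let $\nu_v$ be the vector which is
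$g_v$-orthogonal to $T$ and satisfies $d\rho(\nu_v)=1$. Put $b(v)=g_v(\nu_v,\nu_v)$. Then
\be\label{eq:normal}
 g_v(\nu_v,\cdot)=b(v)\,d\rho .
\ee

\begin{lem}\label{lem:compl}
The hyperplane $T$ is $1$-complemented if and only if there is a vector $\nu$ with $d\rho(\nu)=1$ and
\be\label{eq:compl}
 g_u(u,\nu)=0\qquad\text{for all }u\in T\setminus\{0\}.
\ee
In this case $\nu_v=\nu$ for all $v\in T\setminus\{0\}$. Moreover, for $w\ne0$ we have
$g_w(w,\nu)\ge0$ if $d\rho(w)\ge0$, and $g_w(w,\nu)\le0$ if $d\rho(w)\le0$.
\end{lem}

\begin{proof}
The projection onto $T$ along $\nu$ has norm one if and only if, for every $u\in T$, the convex function
$\tau\mapsto L(u+\tau\nu)$ has a minimum at $0$.
Its derivative is $g_w(w,\nu)$, where $w=u+\tau\nu$ and $\tau=d\rho(w)$.
This proves the first and the last assertions.
Differentiating \eqref{eq:compl} along $T$ at $u=v$ gives $g_v(T,\nu)=0$, so $\nu_v=\nu$.
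\end{proof}

\subsection{The Gauss equation}
Let $F$ be Berwald and suppose that (b) holds. The boundary points that have a concave vector form an
open set $\Omega\subset\pd M$. On $\Omega$ the vectors $\nu$ of Lemma~\ref{lem:compl} form a smooth field.
For vector fields $U,V$ tangent to $\pd M$ we have $d\rho(\nabla_UV)=-h(U,V)$. Therefore
\be\label{eq:induced}
 \bar\nabla_UV=\nabla_UV+h(U,V)\,\nu
\ee
is a torsion-free connection on $\Omega$. Let $\bar R$ be its curvature.

\begin{lem}\label{lem:gauss}
The connection $\bar\nabla$ preserves $F$, so $(\Omega,F)$ is Berwald. For $u,v,w\in T_p\Omega$ with $v\ne0$,
\be\label{eq:gauss}
 g_v(\bar R(w,v)v,u)=g_v(R(w,v)v,u)+b(v)\bigl(h(v,v)h(w,u)-h(v,w)h(v,u)\bigr).
\ee
\end{lem}

\begin{proof}
If $V\ne0$ is $\bar\nabla$-parallel along a path, then $V'$ is a multiple of $\nu$.
Hence $\frac d{dt}L(V)=g_V(V,V')=0$ by \eqref{eq:compl}.

From \eqref{eq:induced} we get
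$$
 \bar R(w,v)v\equiv R(w,v)v+h(v,v)\nabla_w\nu-h(v,w)\nabla_v\nu \pmod{\nu}.
$$
Extend $u$ and $v$ to $\bar\nabla$-parallel fields $U$ and $V$ along a path in $\Omega$ with initial velocity~$z$.
Differentiating the identity $g_V(\nu,U)=0$ yields
$$
 g_v(\nabla_z\nu,u)=b(v)\,h(z,u)+h(z,v)\,D^3L_v(\nu,\nu,u),
$$
where $D^3L_v$ is the third derivative of $L|_{T_pM}$ at $v$.
Substitute this, with $z=w$ and with $z=v$, into the previous formula paired with $u$.
The terms containing $D^3L_v$ cancel, and \eqref{eq:gauss} remains.
\end{proof}

Thus, in the presence of (a) and (b), condition (c) says that
\be\label{eq:c}
 g_v(R(w,v)v,w)+b(v)\bigl(h(v,v)h(w,w)-h(v,w)^2\bigr)\le0
\ee
for every concave $v\in T_p\pd M$ and every $w\in T_p\pd M$.

\section{Geodesics}\label{sec:geod}

Fix $p\in M$. We describe the case $p\in\pd M$; at an interior point the constraint is absent and
the multiplier $\mu$ below is zero. Choose coordinates centered at $p$ in which $\rho=x^n$, and
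let $U$ be a small coordinate half-ball whose closure lies in the chart.
On $U$ the function $L$ is uniformly convex in $v$, and $L_v$ is uniformly Lipschitz in~$v$.

Call a path $c$ in $U$ \emph{critical} if it is of class $C^{1,1}$, its velocity does not vanish, and
its momentum $\xi=L_v(c,\dc)$ satisfies
\be\label{eq:EL}
 \dot\xi-L_x(c,\dc)=\mu\,d\rho \qquad\text{almost everywhere},
\ee
where $\mu\ge0$ is a bounded function vanishing outside the \emph{contact set} $\{\rho\circ c=0\}$.
A critical path has constant speed. Indeed, $L=\xi\cdot\dc-L$ by homogeneity, and the derivative of the right-hand
side is $\mu\,d\rho(\dc)$, which vanishes almost everywhere.

\begin{lem}\label{lem:reg}
Every nonconstant shortest path $c:[0,1]\to U$ of constant speed is critical.
Its acceleration $|\ddot c|$ is bounded in terms of the chart and an upper bound for the speed.
\end{lem}

\begin{proof}
The path $c$ minimizes energy. Let $\varphi:(0,1)\to\R^n$ be smooth with compact support.
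If $\varphi^n\le0$, or if the support of $\varphi$ misses the contact set,
then $c+\varepsilon\varphi$ stays in $U$ for small $\varepsilon>0$.
It follows that \eqref{eq:EL} holds in the sense of distributions, with $\mu$ a nonnegative measure on $(0,1)$
supported in the contact set. In particular $\xi$ has locally bounded variation.
We have $\dc=H_\xi(c,\xi)$, where $H$ is the Legendre transform of $L$.
So both $\xi$ and $\dc$ have one-sided limits.

Let $s\le t$ be contact times in $(0,1)$. Since $c^n\le0$, we have $\dc^n(s-)\ge0\ge\dc^n(t+)$. On the other hand,
$$
 \xi(t+)=\xi(s-)+\mu([s,t])\,dx^n+O(t-s).
$$
The function $H$ is uniformly convex in $\xi$, and $H_\xi$ is Lipschitz for bounded $\xi$. Hence
$$
 0\ge\dc^n(t+)-\dc^n(s-)\ge\kappa\,\mu([s,t])-C(t-s)
$$
with constants $\kappa,C>0$ depending only on the chart and the bound for the speed.
So $\mu$ has density at most $C/\kappa$. Consequently $\xi$ and $\dc$ are Lipschitz, with the required bound.
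\end{proof}

\begin{lem}\label{lem:first}
There are $\kappa,\ell_0>0$ with the following property. Let $c:[0,1]\to U$ be constant, or critical
of length at most $\ell_0$. Let $\tilde c:[0,1]\to U$ be Lipschitz, and let $Z=\tilde c-c$ be the difference in coordinates. Then
\be\label{eq:first}
 E(\tilde c)-E(c)\ \ge\ \bigl[\xi\cdot Z\bigr]_0^1+\int_0^1\mu\,|\rho(\tilde c)|+\kappa\int_0^1|\dot Z|^2-|Z(0)|^2 .
\ee
For constant $c$ we put $\mu=0$.
\end{lem}

\begin{proof}
Use the uniform convexity of $L(x+Z,\cdot)$, and then expand $L(\cdot,v)$ and $L_v(\cdot,v)$ at $x$.
By homogeneity the errors are $O(|v|^2|Z|^2)$ and $O(|v||Z|)$. Thus there are $\kappa,C>0$ such that
$$
 L(x+Z,v+W)\ge L(x,v)+L_x(x,v)Z+L_v(x,v)W+2\kappa|W|^2-C|v|^2|Z|^2
$$
whenever $x,x+Z\in U$. Apply this along $c$ and integrate. By \eqref{eq:EL} the linear terms give
$[\xi\cdot Z]_0^1-\int\mu Z^n$. On the contact set $Z^n=\rho(\tilde c)\le0$.
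Finally $\int|Z|^2\le2|Z(0)|^2+2\int|\dot Z|^2$, so the error term is absorbed if the speed of $c$ is small.
\end{proof}

Choose $r>0$ so that $6r\le\ell_0$ and the closed metric ball $B_{10r}$ about $p$ is compact and contained in~$U$.
Any two points of $B_{3r}$ are joined by a shortest path. It lies in $U$ and has length at most $\ell_0$.
Taking it as $\tilde c$ in \eqref{eq:first}, we see that a critical path in $B_{3r}$ of length at most $\ell_0$
is the unique shortest path between its ends.
Together with Lemma~\ref{lem:reg}, this shows that the nonconstant geodesics are exactly the locally critical paths.

\begin{cor}\label{cor:geod}
Let $F$ be Berwald. A path $c$ in $M$ is a nonconstant geodesic if and only if it is locally of class $C^{1,1}$,
its velocity does not vanish, and at almost every time one of the following holds:
\begin{enumerate}
\item $\dc'=0$;
\item $c$ lies on $\pd M$, the vector $\dc$ is concave, and $\dc'=-h(\dc,\dc)\,\nu_{\dc}$.
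\end{enumerate}
The multiplier is $\mu=0$ in the first case and $\mu=-b(\dc)\,h(\dc,\dc)>0$ in the second.
\end{cor}

\begin{proof}
The first two derivatives of $\rho\circ c$ vanish at almost every contact time.
At such a time $\dc$ is tangent to $\pd M$ and $d\rho(\dc')=-h(\dc,\dc)$.
By \eqref{eq:EL-cov} and \eqref{eq:normal}, equation \eqref{eq:EL} says there that $\dc'=\mu\,b(\dc)^{-1}\nu_{\dc}$.
Away from the contact set it says that $\dc'=0$.
\end{proof}

\section{The second variation}\label{sec:second}

Let $F$ be Berwald. Extend $F$, $\nabla$ and $\rho$ smoothly across the boundary, and
let $\exp$ be the exponential map of the extended connection.
Fix a critical path $c:[0,1]\to U$ with multiplier $\mu$, and write $g=g_{\dc}$. For a vector field $Y$ along $c$ put
$$
 Q(Y)=g(Y',Y')-g(R(Y,\dc)\dc,Y)+\mu\,h(Y,Y).
$$

\begin{lem}\label{lem:second}
Let $Y$ be a Lipschitz vector field along $c$ such that the path $\tilde c=\exp_cY$ lies in $M$. Then, as $\|Y\|_{W^{1,\infty}}\to0$,
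$$
 E(\tilde c)-E(c)=\bigl[g(\dc,Y)\bigr]_0^1+\int_0^1\mu\,|\rho(\tilde c)|+\frac12\int_0^1Q(Y)+o\bigl(\|Y\|_{H^1}^2\bigr).
$$
\end{lem}

\begin{proof}
For almost every $s$, the velocity of $\tilde c$ at $s$ is the value at $\tau=1$ of the Jacobi field along
$\tau\mapsto\exp_{c(s)}\tau Y(s)$ with initial value $\dc(s)$ and initial derivative $Y'(s)$.
By the Jacobi equation, its parallel transport back to $c(s)$ equals
$$
 \dc+Y'+\tfrac12R(Y,\dc)Y+O(|Y|^3+|Y|^2|Y'|).
$$
The curve along which we transport may leave $M$. However, the horizontal derivative of $L$ vanishes
over $M$, hence to infinite order along $\pd M$. So the transport changes $L$ by $O(|Y|^3)$.
Expanding $L$ at $\dc\ne0$ and using \eqref{eq:skew}, we get
$$
 L(\dot{\tilde c})-L(\dc)=g(\dc,Y')+\tfrac12g(Y',Y')-\tfrac12g(R(Y,\dc)\dc,Y)+O(|Y|^3+|Y'|^3).
$$
By \eqref{eq:product}, \eqref{eq:EL-cov} and \eqref{eq:EL},
\be\label{eq:parts}
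 \int_0^1g(\dc,Y')=\bigl[g(\dc,Y)\bigr]_0^1-\int_0^1\mu\,d\rho(Y).
\ee
On the contact set, $\rho(\tilde c)=d\rho(Y)+\frac12h(Y,Y)+O(|Y|^3)$ and $\rho(\tilde c)\le0$. Hence there
\be\label{eq:rho}
 -d\rho(Y)=|\rho(\tilde c)|+\tfrac12h(Y,Y)+O(|Y|^3).
\ee
The lemma follows by combining these formulas.
\end{proof}

\section{Consequences of Busemann convexity}\label{sec:nec}

In this section we prove the ``only if'' part of Theorem \ref{thm:main}. Let $(M,F)$ be Busemann NPC.

A small ball about an interior point is convex, and in it the length metrics of $M$ and of the interior of $M$ agree.
So Theorem \ref{thm:IL} applies to the interior.
The Christoffel symbols of the resulting connection are second derivatives, with respect to the velocity,
of the coefficients of the Euler--Lagrange equation of $L$. Hence they are smooth up to the boundary.
Condition (a) now holds on all of $M$ by continuity.

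Fix $p\in\pd M$ and a concave vector $v\in T_p\pd M$. The equation
\be\label{eq:bdry}
 \dga'=-h(\dga,\dga)\,\nu_{\dga}
\ee
is a smooth second order equation for regular curves in $\pd M$.
Let $\gamma$ be its solution with $\dga(0)=v$.
By Section~\ref{sec:geod}, $\gamma$ and all solutions with nearby initial data are shortest paths of $M$ on a
common interval about $0$. Shrinking the interval, we may assume that they lie in a Busemann convex neighborhood of~$p$.

\begin{lem}\label{lem:b}
The hyperplane $T_p\pd M$ is $1$-complemented.
\end{lem}

\begin{proof}
Let $w\in T_pM$ satisfy $d\rho(w)>0$. For small $\varepsilon>0$ consider
$$
 c(s)=\exp_p\bigl((s-1)\varepsilon w\bigr),\qquad s\in[0,1].
$$
The function $\rho\circ c$ has positive derivative, so $c$ lies in the interior of $M$ except for its end $p$.
It is a shortest path with $\mu=0$.

Put $A=\dga'(0)$, a positive multiple of $\nu_v$.
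Let $Y_t(s)$ be the parallel transport along $c$, from $p$ to $c(s)$, of the vector
$$
 tv+s\bigl(\exp_p^{-1}\gamma(t)-tv\bigr)=tv+\tfrac12st^2A+O(t^3).
$$
The path $c_t=\exp_cY_t$ ends at $\gamma(t)$. For small $t$ it is $C^1$-close to $c$, so $\rho\circ c_t$ is increasing
and $c_t$ lies in $M$. Its starting point $\eta(t)$ moves along a $\nabla$-geodesic in the interior.

The function $e(t)=\frac12d(\eta(t),\gamma(t))^2$ is convex near $0$. Since $e(t)\le E(c_t)$ and $e(0)=E(c)$, we obtain
$$
 E(c_t)+E(c_{-t})-2E(c)\ge0 .
$$
We have $Y_t'=O(t^2)$ and $|\dc|=O(\varepsilon)$. So by Lemma \ref{lem:second} the left-hand side equals
$$
 t^2\bigl(\varepsilon\,g_w(w,A)+O(\varepsilon^2)\bigr)+o(t^2).
$$
Letting $t\to0$ and then $\varepsilon\to0$ gives $g_w(w,\nu_v)\ge0$.

By continuity $g_u(u,\nu_v)\ge0$ for all nonzero $u\in T_p\pd M$. Replacing $u$ by $-u$ shows that equality holds.
Now Lemma \ref{lem:compl} applies.
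\end{proof}

This proves (b). So the connection $\bar\nabla$ of \eqref{eq:induced} is defined near $p$,
and \eqref{eq:bdry} is the equation of its geodesics.

Suppose that (c) fails for a flag with pole $v$. By \eqref{eq:gauss} the operator $\bar R(\cdot,v)v$ is
$g_v$-symmetric. Hence it has an eigenvector $w$ with eigenvalue $\lambda>0$.
Let $J$ be the $\bar\nabla$-Jacobi field along $\gamma$ with $J(0)=w$ and $\bar\nabla_vJ=0$.
In a $\bar\nabla$-parallel frame the norm is constant, by Lemma \ref{lem:gauss}, and
$J(t)=(1-\frac12\lambda t^2)w+O(t^3)$. Thus $F(J(t))$ has a strict local maximum at $t=0$.

On the other hand, $J$ is the variation field of a family $\gamma_s$ of solutions of \eqref{eq:bdry}.
These are shortest paths of $M$, so
$$
 F(J(t))=\lim_{s\downarrow0}s^{-1}d(\gamma(t),\gamma_s(t))
$$
is a convex function of $t$ near $0$. This contradiction proves (c).

\section{Convexity of the distance}\label{sec:suff}

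Now assume (a), (b) and (c). Fix $p\in M$, and choose $U$ and $r$ as in Section~\ref{sec:geod}.

\begin{prop}\label{prop:convex}
If $\gamma_1,\gamma_2$ are shortest paths of constant speed in $B_{3r}$, possibly constant, then
$\ell(t)=d(\gamma_1(t),\gamma_2(t))$ is convex.
\end{prop}

\begin{proof}
Let $c_t:[0,1]\to U$ be the shortest path from $\gamma_1(t)$ to $\gamma_2(t)$, let $\xi_t$ be its momentum,
and put $e(t)=E(c_t)=\frac12\ell(t)^2$. The paths $\gamma_i$ are of class $C^{1,1}$.
So Lemma~\ref{lem:first}, applied to $c_{t_0}$ and $c_t$, gives
\be\label{eq:support}
\begin{aligned}
 e(t)\ \ge\ & e(t_0)+a(t_0)(t-t_0)-C(t-t_0)^2\\
 &+\int_0^1\mu\,|\rho(c_t)|+\kappa\int_0^1|\dc_t-\dc_{t_0}|^2 .
\end{aligned}
\ee
Here $\mu$ is the multiplier of $c_{t_0}$, the constant $C$ does not depend on $t$ and $t_0$, and
$$
 a(t_0)=\xi_{t_0}(1)\cdot\dga_2(t_0)-\xi_{t_0}(0)\cdot\dga_1(t_0).
$$
In particular $e(t)+Ct^2$ has a supporting line at every point, so it is convex.
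Hence $\ell$ is locally semiconvex on the set $\{\ell>0\}$.

A continuous nonnegative function which is convex on each component of the set where it is positive is convex.
It therefore suffices to prove that $\ell''\ge0$ almost everywhere on $\{\ell>0\}$.

Almost every time in this set has the following properties: $e$ has a second order Taylor expansion,
$\dga_1$ and $\dga_2$ are differentiable, and each nonconstant $\gamma_i$ satisfies one of the two alternatives in
Corollary \ref{cor:geod}. Fix such a time and shift the parameter so that it is $0$.
Write $c=c_0$ and $g=g_{\dc}$.

\medskip
We first construct a variation field. By \eqref{eq:support}, $e'(0)=a(0)$, and
\be\label{eq:apriori}
 \|c_t-c\|_{H^1}=O(|t|),\qquad \int_0^1\mu\,|\rho(c_t)|=O(t^2).
\ee
The accelerations of the paths $c_t$ are uniformly bounded, by Lemma \ref{lem:reg}. So $c_t\to c$ in $C^1$.
Thus $c_t=\exp_cY_t$, where $\|Y_t\|_{H^1}=O(|t|)$ and $\|Y_t\|_{W^{1,\infty}}\to0$.
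Along a sequence $t\downarrow0$, the fields $Y_t/t$ converge weakly in $H^1$ and uniformly to a field $Y$.
It satisfies $Y(0)=\dga_1(0)$ and $Y(1)=\dga_2(0)$. By \eqref{eq:rho} and \eqref{eq:apriori},
\be\label{eq:tangent}
 d\rho(Y)=0\qquad\text{almost everywhere on }\{\mu>0\}.
\ee

At the two ends of $c$ we have $Y_t=t\dga_i(0)+\frac12t^2\dga_i'(0)+o(t^2)$.
Apply Lemma \ref{lem:second} to $Y_t$, discard the nonnegative term $\int\mu|\rho(c_t)|$, and
use the weak lower semicontinuity of $\int g(Y',Y')$. This gives
\be\label{eq:e2}
 e''(0)\ \ge\ g\bigl(\dc(1),\dga_2'(0)\bigr)-g\bigl(\dc(0),\dga_1'(0)\bigr)+\int_0^1Q(Y).
\ee

\medskip
Consider the end terms. If $\dga_2'(0)\ne0$, then $c(1)$ is a boundary point with a concave vector.
By (b), $\dga_2'(0)$ is a positive multiple of the vector $\nu$ from Lemma~\ref{lem:compl}.
Since $c$ lies in $M$, we have $d\rho(\dc(1))\ge0$. So the first term in \eqref{eq:e2} is nonnegative, by that lemma.
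In the same way, if $\dga_1'(0)\ne0$, then $d\rho(\dc(0))\le0$ and $g(\dc(0),\dga_1'(0))\le0$. Thus
\be\label{eq:e3}
 e''(0)\ge\int_0^1Q(Y).
\ee

\medskip
It remains to estimate the integral. We claim that, almost everywhere,
\be\label{eq:Q}
 Q(Y)\ge \frac{g(\dc,Y')^2}{\ell(0)^2}.
\ee
On $\{\mu=0\}$ this follows from (a) and the Cauchy--Schwarz inequality, since $g(\dc,\dc)=\ell(0)^2$.

Almost everywhere on $\{\mu>0\}$ the vector $\dc$ is concave, $Y$ is tangent to $\pd M$, and $\mu=-b(\dc)h(\dc,\dc)$.
The function $d\rho(Y)$ belongs to $H^1$, so its derivative vanishes almost everywhere on its zero set.
By \eqref{eq:tangent}, we get $d\rho(Y')=-h(\dc,Y)$ almost everywhere on $\{\mu>0\}$.
The vectors $\dc$ and $\nu_{\dc}$ are $g$-orthogonal. So Bessel's inequality and \eqref{eq:normal} give
$$
 g(Y',Y')\ge\frac{g(\dc,Y')^2}{\ell(0)^2}+b(\dc)\,h(\dc,Y)^2 .
$$
Consequently
$$
 Q(Y)\ge\frac{g(\dc,Y')^2}{\ell(0)^2}-g(R(Y,\dc)\dc,Y)-b(\dc)\bigl(h(\dc,\dc)h(Y,Y)-h(\dc,Y)^2\bigr),
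$$
and \eqref{eq:Q} follows from \eqref{eq:c}.

By \eqref{eq:parts} and \eqref{eq:tangent}, $\int_0^1 g(\dc,Y')=a(0)=e'(0)=\ell(0)\ell'(0)$.
Now \eqref{eq:e3}, \eqref{eq:Q} and the Cauchy--Schwarz inequality give $e''(0)\ge\ell'(0)^2$.
Since $e''=\ell\ell''+(\ell')^2$, we conclude that $\ell''(0)\ge0$.
\end{proof}

The shortest path between two points of $B_r$ lies in $B_{3r}$. Applying Proposition~\ref{prop:convex} to this
path and the constant path $p$, we see that it stays in $B_r$. Thus $B_r$ is a geodesic space in the restricted metric,
and it is Busemann convex by the same proposition. This completes the proof of Theorem~\ref{thm:main}.

\section{Domains in normed spaces}\label{sec:domains}

A Minkowski norm on $\R^n$ is a Berwald metric with the standard flat connection, and $h$ is the usual Hessian of $\rho$.
We use the following case of the theorem of \cite{ABB93}:
a smooth Euclidean domain is locally CAT(0) if, at each boundary point, $h$ has at most one negative eigenvalue on the tangent hyperplane.

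\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\rho=|y|^2+x^4-x^2-1$. Its critical values are $-1$ and $-\frac54$, so $X$ is a compact smooth domain.
It deformation retracts onto a segment of the $x$-axis. For $v=(v_x,v_y)$ we have
\be\label{eq:hess}
 h(v,v)=(12x^2-2)\,v_x^2+2|v_y|^2 .
\ee
This form has at most one negative eigenvalue. So $(X,d_0)$ is locally CAT(0), and it is CAT(0) by the
Cartan--Hadamard theorem \cite[II.4.1]{BH}.

By \eqref{eq:hess}, every concave vector $v$ lies in the open cone $\{|v_y|<|v_x|\}$, on which $F$ is Euclidean.
Hence $g_v$ is the Euclidean inner product, and $\nu_v$ is the same for $F$ and for the Euclidean norm.
By Corollary \ref{cor:geod}, the metrics $d_F$ and $d_0$ have the same geodesics.

In the CAT(0) space $(X,d_0)$ any two points are joined by exactly one geodesic $[0,1]\to X$, and it is a shortest path \cite[II.1.4]{BH}.
By compactness they are also joined by a $d_F$-shortest path, which must be this geodesic.
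So $d_F$ and $d_0$ are affinely equivalent.

Suppose now that $(X,d_F)$ is Busemann NPC. At the boundary points with $x=0$ the vector $(1,0)$ is tangent and concave.
So all boundary points with $|x|$ small have concave vectors.
The normal at $(x,y)$ is proportional to $(2x^3-x,\,y)$. Hence the Euclidean unit normals at these points fill a
neighborhood $N$ of the equator $S^{n-1}\cap\{x=0\}$.
At such a point, the vector $\nu$ of Lemma \ref{lem:compl} equals $\nu_v$ for a concave $v$, so it is a Euclidean normal.
Condition (b) therefore gives
$$
 dF_w(m)=0\qquad\text{whenever } m\in N \text{ and } 0\ne w\perp m .
$$
Fix $w\ne0$. Since $n\ge3$, the hyperplane $w^\perp$ meets the equator, and so $N\cap w^\perp$ spans $w^\perp$.
Thus $dF_w$ vanishes on $w^\perp$. It follows that $F$ is constant on the Euclidean unit sphere.
As it agrees with the Euclidean norm on a cone, it is the Euclidean norm.
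\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
Here $R=0$, so \eqref{eq:c} says that $h$ is not negative definite on any $2$-plane tangent to $\pd X$.
Thus (i) follows from Theorem \ref{thm:main}. Part (ii) follows from (i) and \cite{ABB93}.

For (iii) we use the characterization of ellipsoids going back to Blaschke and Kakutani, in the form
given by James \cite{James}: if $n\ge3$ and every hyperplane through the origin is $1$-complemented, then the norm comes from an inner product.
By Lemma \ref{lem:compl}, the $1$-complemented hyperplanes form a closed set.
So there is a nonempty open set of linear functions $f$ whose kernel is not $1$-complemented.
By Sard's theorem we can choose one such that $f|_{\pd X}$ is a Morse function.

The function $f$ has no critical points in $X$. By Morse theory for manifolds with boundary \cite{Braess},
$X$ is homotopy equivalent to a cell complex with one $k$-cell for each critical point of $f|_{\pd X}$ of index $k$
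at which $f$ increases in the inward direction.
At such a point $f=-\lambda\,d\rho$ with $\lambda>0$, and the Hessian of $f|_{\pd X}$ is $\lambda h$.
The tangent hyperplane is $\ker f$, so by (i) this Hessian is positive semidefinite.
Hence all cells have dimension $0$. Since $X$ is connected, it is contractible.
\end{proof}

\end{document}
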